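# Gauge-independent secularities of nonlinear gravitational waves and the optimal gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briscese and Santini found that plane gravitational waves grow secularly at second order in the harmonic gauge, and attributed the growth to that gauge. We prove that the growth occurs in every gauge, and we compute its least possible size. Consider an exact weak wave train and all coordinate systems that are attached to an observer and cover a coordinate ball of radius $L$. The smallest achievable value of $\sup\|g-\eta\|$ is asymptotically $GM/c^2L$, where $M$ is the energy of the wave in the ball. An explicit cubic change of coordinates attains it. For a pulse, the smallest value grows linearly with $L$. For weak vacuum fields without symmetry, we bound the perturbation from below by the mean Newtonian potential of the radiation. The coordinate changes are finite, and no bound on their derivatives is assumed.

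## I. Introduction

The observation of gravitational waves [1] relies on waveforms computed, in large part, by expanding the metric around flat space in harmonic coordinates [2]. Such an expansion is useful only while the perturbation $h=g-\eta$ stays small. It therefore matters whether a growing term in $h$ is a defect of the coordinates or a property of the field.

Briscese and Santini [3] examined this question for plane waves at second order. They found a secular term in the harmonic gauge, which their multiscale expansion did not remove. They concluded that it is a gauge effect, absent in the gauge of Belinski and Zakharov [4], and they left other wavefronts open. Similar second-order terms appear in [5, 6].

Other results suggest that part of the growth is physical. Plane waves focus geodesics [7], and Harte found secular terms in their optical observables [8]. Short waves also curve the background through an effective stress tensor, which is gauge invariant in frameworks where the first derivatives of $h$ remain bounded [9–11]. To our knowledge, it has not been determined how small $h$ can be made when all coordinate systems are allowed.

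In this paper we solve that problem for wave trains. Let $D(L)$ be the least value of $\sup\|g-\eta\|$ on a coordinate ball of radius $L$ centred on an observer. For an exact wave train of amplitude $\epsilon$ we prove (Theorem 1) that

$$
D(L)=(1+o(1))\,\frac{M}{L}\qquad\text{for}\quad \epsilon\ll \frac ML\ll1 . \tag{1}
$$

For a linearly polarized wave of frequency $\omega$, the right-hand side is asymptotic to $(\epsilon\omega L)^2/24$. For pulses we find the growth rate, with constants that differ by a factor $\pi$. We also prove a lower bound for arbitrary wavefronts (Theorem 2). This extends the instability of [3] from one gauge and one perturbative order to all gauges and exact solutions. It also corrects the conclusion that another gauge removes it.

Equation (1) is a Lorentzian counterpart of Milnor's theorem on the least distorted map of a spherical cap [12]. The linear duality that we use is that of Michell trusses [13]. To pass from linear to finite transformations we follow the strategy of John's rigidity theorem [14]; stability theorems for Lorentz mappings go back to Gurov [15]. The version needed here, in which both metrics are perturbed, is proved in Appendix A.

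We set $G=c=1$ and use the signature $(+,-,-,-)$. Indices run over $\alpha,\beta=0,\dots,3$, over $A,B=1,2,3$, and over $i,j=2,3$. We write $|X|$ for the Euclidean norm and $\mathcal B_r$ for the open Euclidean ball of radius $r$ in $\mathbb R^4$. For a matrix, $\|\cdot\|$ is the operator norm and $\|\cdot\|_1$ is the sum of the singular values. Thus $S\cdot h\equiv S^{\alpha\beta}h_{\alpha\beta}$ obeys $|S\cdot h|\le\|S\|_1\|h\|$. Finally, $(\mathcal L_\xi\eta)_{\alpha\beta}=\partial_\alpha\xi_\beta+\partial_\beta\xi_\alpha$. All metrics and coordinates are smooth.

## II. Einstein's equations

In this section we recall the exact plane waves and locate the secular term in the two gauges used in [3].

### A. Exact plane waves

Let $u=x^0-x^1$ and $v=x^0+x^1$. In Rosen coordinates a plane wave is [8, 16]

$$
ds^2=du\,dv-\gamma_{ij}(u)\,dx^idx^j,\qquad \gamma=a(u)^2e^{\epsilon f(u)} , \tag{2}
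$$

where $f$ is a fixed symmetric trace-free $2\times2$ matrix function containing both polarizations. The only Ricci component that does not vanish identically is

$$
R_{uu}=-\tfrac12\,\mathrm{tr}(\gamma^{-1}\gamma')'-\tfrac14\,\mathrm{tr}\big[(\gamma^{-1}\gamma')^2\big].
$$

The vacuum equations therefore reduce to

$$
a''=-4\pi\rho\,a,\qquad 
\rho=\frac{\mathrm{tr}\big[(e^{-\epsilon f}\partial_ue^{\epsilon f})^2\big]}{32\pi}=\frac{\epsilon^2\,\mathrm{tr}f'^2}{32\pi}+O(\epsilon^3). \tag{3}
$$

We take $a(0)=1$ and $a'(0)=0$. The function $\rho\ge0$ is Isaacson's energy density [9], before averaging. Define

$$
M=\int_{|\vec x|<L}\rho(-x^1)\,d^3x,\qquad m=\frac ML .
$$

We consider two kinds of waveform.

- For a *train*, $f$ is periodic and not constant. For large $L$ one has $m\simeq\frac{4\pi}3\bar\rho L^2$, where $\bar\rho$ is the mean of $\rho$.
- For a *pulse*, $f\ne0$ has compact support, and we place $u=0$ so that it halves $\int\mathrm{tr}f'^2du$. For large $L$ one has $m\simeq\pi\mu L$, where $\mu=\int\rho\,du$.

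The *secular regime* is the limit $m\to0$, $\epsilon/m\to0$, which forces $L\to\infty$. In this regime the second-order terms have overtaken the linear wave, but the field is still weak.

On the slab $|u|\le3L$ we have $L\int\rho\,du=O(m)$. The integral form of (3) then gives $a=1+O(m)$ and

$$
1-a^2=8\pi\int_0^u(u-s)\rho(s)\,ds+O(m^2).
$$

Put $w=u/\sqrt2$ and $dx_\perp^2=dx^idx^i$. Uniformly on the slab,

$$
h=m\,(\bar h+o(1)),\qquad \bar h=b(w/L)\,dx_\perp^2,\qquad
b(s)=\begin{cases}6s^2&\text{(train)},\\[2pt] 4\sqrt2\,|s|&\text{(pulse)}.\end{cases} \tag{4}
$$

### B. The harmonic and Belinski–Zakharov gauges

On functions of $u$ and $v$, the wave operator of (2) is $4\partial_u\partial_v+4(a'/a)\partial_v$. Hence $u$ and $V=v/a$ are harmonic, and so are the $x^i$. In these coordinates

$$
ds^2=a\,du\,dV+a'V\,du^2-\gamma_{ij}\,dx^idx^j .
$$

The term $a'V\,du^2$, with $a'\simeq-4\pi\int_0^u\rho$, is the secular term of [3], now to all orders in $\epsilon$.

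The metric (2) itself satisfies the Belinski–Zakharov conditions $h_{00}=-h_{11}$, $h_{01}=0$. Equation (4) shows that it is secular too. Indeed, at second order (3) reads

$$
\big(h_{22}+h_{33}+h_{22}^2+h_{23}^2\big)''=h_{22}'^{\,2}+h_{23}'^{\,2},
$$

which is also what the constraints of [3] give for a wave travelling in one direction. The trace $h_{22}+h_{33}$ solves the wave equation, as stated there, but it is unbounded. This change of gauge only moves the growth to other components.

## III. Finite gauge transformations

To exclude all gauges we cannot expand in the gauge vector. It may be many wavelengths long, and its derivatives may be large. Moreover, the Lorentz group is not compact, so smallness of the perturbation in two charts does not bound the Jacobian between them.

Call a smooth injective map $y(x)$, with Jacobian matrix $F$, a *$\delta$-map* if

$$
F^T(\eta+k)F=\eta+h,\qquad \|h\|\le\delta,\quad\|k\|\le\delta , \tag{5}
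$$

for some symmetric matrix fields $h$ and $k$. One metric then has perturbation $h$ in the coordinates $x$, and $k$ in the coordinates $y$.

**Proposition 1.** *For each $\beta\in(0,1)$ there are constants $\theta_0,C>0$ with the following property. Let $y$ be a $\delta$-map of $\mathcal B_1$ with $|y(x)-x|\le\theta$, where $\delta\le\theta\le\theta_0$. Then there are a constant Lorentz matrix $\Lambda$, with $\|\Lambda-I\|\le C\theta$, and a vector field $\xi$ such that*

$$
\int_{\mathcal B_{1-\beta}}\big\|h-\Lambda^Tk\Lambda-\mathcal L_\xi\eta\big\|\,d^4x\le C\delta^2 . \tag{6}
$$

The proof is in Appendix A. The constants do not depend on derivatives of $h$, $k$ or $y$.

By a *stress* we mean a compactly supported, symmetric matrix-valued measure $S$ with $\partial_\alpha S^{\alpha\beta}=0$. Its mass is $|S|=\int\|S\|_1$. A stress annihilates every $\mathcal L_\xi\eta$. For a smooth stress supported in $\mathcal B_{1-\beta}$, equation (6) therefore gives

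$$
\Big|\int S\cdot\big(h-\Lambda^Tk\Lambda\big)\Big|\le C\delta^2\sup\|S\|_1 . \tag{7}
$$

Stresses that are not smooth can be used after *smoothing*. If $S$ is supported in $\overline{\mathcal B}_1$, contract it by the factor $1-2\beta$ and convolve it with a mollifier supported in $\mathcal B_\beta$. The result is a smooth stress in $\mathcal B_{1-\beta}$ of mass at most $|S|$. Its pairing with a continuous $\bar h$ tends to $\int S\cdot\bar h$ as $\beta\to0$.

The search for the best gauge now becomes a linear problem.

**Corollary 1.** *Consider any family of perturbations $h=m(\bar h+o(1))$, uniformly on $\mathcal B_1$ as $m\to0$, with $\bar h$ continuous on $\overline{\mathcal B}_1$. Let $\theta\to0$ with $\theta/m\to\infty$. The infimum of $\sup\|k\|$ over all coordinates with $|y-x|\le\theta$ is $m(\|\bar h\|_*+o(1))$, where*

$$
\|\bar h\|_*=\inf_\xi\,\sup_{\mathcal B_1}\|\bar h+\mathcal L_\xi\eta\|
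=\max\Big\{\int S\cdot\bar h:\ S\text{ a stress in }\overline{\mathcal B}_1,\ |S|\le1\Big\}.
$$

*Proof.* The two expressions agree by the Hahn–Banach and Riesz representation theorems. For a fixed smooth $\xi$, the map $y^\alpha=x^\alpha-m\,\xi^\alpha$ gives $k=h+m\mathcal L_\xi\eta+O(m^2)$, which proves the upper bound. For the lower bound we may assume $\sup\|k\|\le\sup\|h\|$, so that $\delta=O(m)$. Apply (7) to a smoothing of the maximizing stress. Then let $m\to0$, and finally $\beta\to0$. ∎

## IV. Occurrence of the secularity in every gauge

For plane waves we can also drop the condition that the new coordinates be close to the old ones.

Let $\mathcal M$ be the spacetime (2), on the interval around $u=0$ where $a>0$, or any plane wave extending it. On $\mathcal M$ the function $u$ has parallel gradient. The observer is the geodesic $x^A=0$.

An *adapted chart* of radius $L$ is an embedding $\varphi:\mathcal B_L\to\mathcal M$ that sends the origin to the event $x=0$ and the time axis into the observer's world line. No symmetry, gauge condition or regular dependence on $\epsilon$ is required. Define

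$$
D(L)=\inf_{\varphi\ \text{adapted}}\ \sup_{\mathcal B_L}\|\varphi^*g-\eta\| .
$$

Fixing an observer is necessary. In Brinkmann coordinates the perturbation is $H_{ij}(u)X^iX^jdu^2$, and a boost along the wave makes it arbitrarily small on any coordinate ball.

**Theorem 1.** *In the secular regime, a train satisfies*

$$
D(L)=(1+o(1))\,\frac ML ,
$$

*and a pulse satisfies*

$$
\Big(\frac{2\sqrt2}{\pi}-o(1)\Big)\frac ML\le D(L)\le\big(2\sqrt2+o(1)\big)\frac ML .
$$

*In both cases there is a constant $c_0>0$, depending only on $f$, such that for small $\epsilon$ and every $L$ with $M/L\ge\epsilon/c_0$,*

$$
D(L)\ge\tfrac12\min(M/L,\,c_0).
$$

We prove the two bounds in turn, in units where $L=1$.

### A. The lower bound

The Rosen chart is adapted and has perturbation $O(m)$. It is therefore enough to consider adapted charts for which $k=\varphi^*g-\eta$ is $O(m)$.

Let $\psi$ be the map $\varphi$ expressed in Rosen coordinates. Lemma 3 of Appendix B shows that, after a constant rotation or reflection of the chart,

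$$
\psi(x)=x+O(m)\quad\text{on }\mathcal B_{1-\beta},\qquad\text{for every fixed }\beta>0 .
$$

There $\psi$ is a $\delta$-map with $\delta=O(m)$, relating the perturbations $k$ and $h\circ\psi$. By (4), $h\circ\psi=m(\bar h+o(1))$. Apply (7) on this ball, with $\theta=O(m)$. For each fixed smooth stress supported in $\mathcal B_1$ we obtain

$$
|S|\,\sup\|k\|\ge m\Big(\int S\cdot\bar h-o(1)\Big),
$$

uniformly in $\varphi$. By smoothing,

$$
\liminf\frac{D}{m}\ge\frac1{|S|}\int S\cdot\bar h \tag{8}
$$

for every nonzero stress in $\overline{\mathcal B}_1$.

We choose a stress shaped like a spoked wheel. Consider the plane spanned by $(e_0-e_1)/\sqrt2$ and $e_2$, which has orthonormal coordinates $(w,x^2)$. Let $r$ be the radius in this plane, $n$ and $\tau$ the radial and tangential unit vectors, and $\chi=(1-r)_+$. With two-dimensional derivatives, set

$$
S=(I\Delta-\nabla\nabla)\chi=-\frac{n\otimes n}{r}\,\mathbf 1_{r<1}+\tau\otimes\tau\,\delta(r-1).
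$$

The first expression shows that $S$ is divergence free. Regarded as a measure on $\mathbb R^4$ carried by the plane, it is a stress of mass $2\pi+2\pi=4\pi$. Since $S^{22}=\partial_w^2\chi$,

$$
\int S\cdot\bar h=\int b''(w)\,\chi\,dw\,dx^2=
\begin{cases}12\cdot\pi/3=4\pi&\text{(train)},\\[2pt] 8\sqrt2&\text{(pulse)}.\end{cases}
$$

Substitution in (8) gives the constants $1$ and $2\sqrt2/\pi$.

For the last statement, choose $c_0$ so that $D\ge m/2$ whenever $\epsilon/c_0\le m\le c_0$. This is possible by what we have just proved. Restrictions of adapted charts are adapted, so $D$ is nondecreasing in $L$. If $\epsilon\le c_0^2$ and $m>c_0$, we pass to a smaller radius at which $m=c_0$.

### B. The optimal gauge

Define $\varphi$ by assigning to $x$ the event with Rosen coordinates $x^\alpha+m\,\eta^{\alpha\beta}\xi_\beta(x)$. For a train we take the one-form

$$
\xi=-2w^2\,x^idx^i+w\,|x_\perp|^2\,dw-\tfrac12\sum_\alpha x^\alpha dx^\alpha .
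$$

It vanishes at the origin, and its spatial components vanish on the time axis. Hence $\varphi$ is an adapted chart for small $m$. Direct differentiation gives

$$
\mathcal L_\xi\eta=-4w^2dx_\perp^2-4w\,x^idx^i\,dw+2|x_\perp|^2dw^2-\sum_\alpha(dx^\alpha)^2 .
$$

Adding $\bar h=6w^2dx_\perp^2$, we find

$$
\varphi^*g-\eta=m\Big[\,2\,|w\,dx_\perp-x_\perp dw|^2-\sum_\alpha(dx^\alpha)^2+o(1)\Big]. \tag{9}
$$

By the Cauchy–Schwarz inequality, the form $|w\,dx_\perp-x_\perp dw|^2$ has eigenvalues between $0$ and $w^2+|x_\perp|^2\le1$. The bracket in (9) therefore has norm at most $1+o(1)$.

For a pulse we take $\xi=-\sqrt2\,x^idx^i$. Then $\bar h+\mathcal L_\xi\eta=(4\sqrt2|w|-2\sqrt2)\,dx_\perp^2$, which has norm at most $2\sqrt2$. This completes the proof of Theorem 1. ∎

To leading order, (9) describes Riemann normal coordinates of the averaged metric, with rescaled axes. For comparison, the Belinski–Zakharov form (2) gives $6M/L$ for a train. The best rescaling of its transverse axes gives $3M/L$.

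## V. Arbitrary wavefronts

We now drop all symmetry. Let $g=\eta+h$ be a vacuum metric on $\mathcal B_L$, and let $\rho=(-g)\,t^{00}$ be its Landau–Lifshitz energy density. Einstein's equations give the exact identity [17]

$$
16\pi\rho=\partial_A\partial_B\big[(-g)(g^{00}g^{AB}-g^{0A}g^{0B})\big]. \tag{10}
$$

Fix a radial mollifier $j\ge0$ supported in $\mathcal B_1$, and a number $\beta\in(0,\tfrac12)$. Let $\rho_\beta$ be the average of $\rho$ obtained by convolution with $j$ rescaled to the radius $\beta L$. The energy within radius $r$ at time zero is

$$
M_\beta(r)=\int_{|\vec x|<r}\rho_\beta(0,\vec x)\,d^3x .
$$

**Theorem 2.** *There are constants $\theta_0,C>0$, depending only on $\beta$ and $j$, with the following property. Suppose that $\|h\|\le\delta\le\theta_0$ on $\mathcal B_L$. Let $y$ be any coordinates on $\mathcal B_L$ with $|y-x|\le\theta_0L$, and let $k$ be the perturbation in these coordinates. Then, for every $0<R\le(1-2\beta)L$,*

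$$
(1+\beta)\,\sup\|k\|\ \ge\ \frac1R\,\Big|\int_0^R\frac{M_\beta(r)}{r}\,dr\Big|-C\delta^2 . \tag{11}
$$

*Proof.* Set $L=1$. We may assume $\sup\|k\|\le\delta$, since otherwise (11) follows from the case $y=x$. The bracket in (10) equals

$$
-\delta_{AB}+h_{CC}\,\delta_{AB}-h_{AB}+O(\delta^2),
$$

where the remainder contains no derivatives of $h$. For a smooth test function $\chi$, two integrations by parts give

$$
16\pi\int\rho\,\chi=\int S\cdot h+O(\delta^2)\int\|\nabla\nabla\chi\| . \tag{12}
$$

Here $\nabla$ is the spatial gradient, and $S$ is the stress with $S^{AB}=\delta_{AB}\Delta\chi-\partial_A\partial_B\chi$ and $S^{0\alpha}=0$.

Take for $\chi$ the mollification of $\chi_0=\delta(x^0)\log_+(R/r)$, where now $r=|\vec x|$ and $n=\vec x/r$. The stress associated with $\chi_0$ is

$$
S_0=\delta(x^0)\Big[-\frac{2\,n\otimes n}{r^2}\,\mathbf 1_{r<R}+\frac{I-n\otimes n}{R}\,\delta(r-R)\Big],
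$$

and its mass is $8\pi R+8\pi R=16\pi R$. Hence $S$ is supported in $\mathcal B_{1-\beta}$ and $|S|\le16\pi R$. Both $\sup\|S\|_1$ and $\int\|\nabla\nabla\chi\|$ are at most $CR$. By Fubini's theorem,

$$
\int\rho\,\chi=\int_{r<R}\rho_\beta(0,\vec x)\log\frac Rr\,d^3x=\int_0^R\frac{M_\beta(r)}r\,dr .
$$

Choose $\theta_0$ so small that $\|\Lambda\|^2\le1+\beta$ in Proposition 1. Then (7) gives

$$
\Big|\int S\cdot h\Big|\le16\pi R\,(1+\beta)\sup\|k\|+CR\,\delta^2 .
$$

Together with (12), this proves (11). ∎

If $M_\beta(r)\propto r^d$ with $d>0$, the main term in (11) is $M_\beta(R)/(dR)$. While the field remains weak, the bound thus grows like $R^2$ for radiation filling a volume, and like $R$ for a sheet of radiation. It is constant for radiation concentrated along a line, and it decays for a localized field of finite energy. For a plane train it gives one third of the exact value (1).

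## VI. Conclusions

The secularity found in [3] cannot be removed by a change of coordinates. A gauge choice decides which components of the metric grow, but the perturbation of a wave train cannot be made asymptotically smaller than $GM/c^2L$. The gauge (9) attains this value. Since the statement concerns exact solutions, no resummation can keep the perturbation of order $\epsilon$ either. For general wavefronts, Theorem 2 bounds the perturbation from below by the energy of the radiation, and Corollary 1 reduces the optimal gauge to a linear problem.

We have not found the sharp constant for a pulse, and we have not treated curved backgrounds.

## Appendix A: Proof of Proposition 1

Write $q(X)=\eta(X,X)$ and $q_\pm(X)=q(X)\pm\delta|X|^2$. The forms $q_\pm$ are constant and Lorentzian. Equation (5) implies

$$
q_+(FX)\ge q_-(X),\qquad q_+(X)\ge q_-(FX). \tag{A1}
$$

Suppose that a segment in the domain of $y$ has displacement $\Delta x$ with $q_-(\Delta x)>0$. Its image is a $q_+$-timelike curve, and the reverse triangle inequality for $q_+$ gives

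$$
q_+(\Delta y)\ge q_-(\Delta x). \tag{A2}
$$

The same holds for $y^{-1}$, for segments contained in the image of $y$.

Call $X$ *steep* if $|\vec X|<\frac34|X^0|$. Let $\Phi(t)=\min(t,t^2)$, and note that $\Phi(s+t)\le4\Phi(s)+4\Phi(t)$. A Poincaré map is denoted by $\Pi$ and its linear part by $\Lambda$. Throughout, $\delta$ is small.

### 1. Positioning by five events

Fix the affinely independent points

$$
p_0=(-16,\vec0),\qquad p_A=(-16+2A,\vec e_A)\ \ (A=1,2,3),\qquad p_4=(-8,\vec0).
$$

Each of them differs from the other four, and from every point of $\mathcal B_2$, by a steep vector with $|X^0|\ge2$.

**Lemma 1.** *Let $y=O(1)$ on $\mathcal B_2\cup\{p_n\}$. Suppose that $q(y(x)-y(p_n))=q(x-p_n)+O(\delta)$ for all $n$ and all $x$ in this set. Then $y=\Pi+O(\delta)$ on $\mathcal B_2$, for a Poincaré map with $\Lambda=O(1)$.*

*Proof.* Define a linear map by $T(p_n-p_0)=y(p_n)-y(p_0)$. It is bounded, and polarization gives $T^T\eta T=\eta+O(\delta)$. Hence $\Lambda=T(\eta T^T\eta T)^{-1/2}$ is a Lorentz matrix with $\Lambda=T+O(\delta)$. For $x\in\mathcal B_2$, polarization also gives

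$$
\eta\big(y(x)-y(p_0),\,\Lambda(p_n-p_0)\big)=\eta(x-p_0,\,p_n-p_0)+O(\delta).
$$

The vectors $p_n-p_0$ form a basis, so $y(x)=y(p_0)+\Lambda(x-p_0)+O(\delta)$. ∎

### 2. A local estimate

**Lemma 2.** *There are absolute constants $\theta_1,C_1>0$ with the following property. Let $y$ be a $\delta$-map of the ball $\mathcal B(c,20r)$, with $\delta\le\theta_1$. Suppose that $|y-\Pi'|\le\theta_1r$ there, where $\|\Lambda'-I\|\le\frac12$. Then some Poincaré map $\Pi$ satisfies*

$$
|y-\Pi|\le C_1\delta r\ \text{ on }\mathcal B(c,2r),\qquad 
\int_{\mathcal B(c,r)}\Phi(\|F-\Lambda\|)\le C_1\delta r^4 .
$$

*Proof.* Compose with $\Pi'^{-1}$, translate and rescale. This changes $\delta$ and $\theta_1$ by bounded factors, so we may assume $c=0$, $r=1$ and $\Pi'=\mathrm{id}$.

By Brouwer's theorem, the image of $y$ contains $\mathcal B_{19}$. For the pairs of points in Lemma 1, both $\Delta x$ and $\Delta y=\Delta x+O(\theta_1)$ are $q_-$-timelike. Thus (A2) applies to both $y$ and $y^{-1}$, and it gives $q(\Delta y)=q(\Delta x)+O(\delta)$. Lemma 1 now yields the first estimate. Composing with $\Pi^{-1}$, we may assume $y=x+O(\delta)$ on $\mathcal B_2$.

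Fix a future unit timelike vector $X$. Write $FX=sX+Z$ with $\eta(X,Z)=0$, and put $z^2=-q(Z)$. Then $z\ge0$ is comparable to $|Z|$, and (A1) gives

$$
(1+C\delta)\,|s|\ge\sqrt{1+z^2}. \tag{A3}
$$

Let $\chi\ge0$ be a cutoff supported in $\mathcal B_2$ and equal to $1$ on $\mathcal B_1$. Integration by parts gives

$$
\int\chi\,(s-1)=-\int(X^\alpha\partial_\alpha\chi)\;\eta(X,y-x)=O(\delta). \tag{A4}
$$

By (A3), $s$ never vanishes, so (A4) forces $s>0$. Hence $s-1\ge-C\delta$, and (A4) gives $\int\chi\,|s-1|=O(\delta)$. Using (A3) again,

$$
\int\chi\,\big(\sqrt{1+z^2}-1\big)=O(\delta).
$$

It follows that $\int_{\mathcal B_1}\Phi(|FX-X|)=O(\delta)$. Four linearly independent choices of $X$ give the second estimate. ∎

### 3. Iteration over scales

Lemma 2 controls $F-\Lambda$ only to order $\sqrt\delta$ in the mean. We first show that much larger deviations are exponentially rare. From here on, constants may depend on $\beta$.

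A cube $Q$ of centre $c$ and side $r$ lies in $\overline{\mathcal B}(c,r)$. When Lemma 2 applies to $(c,r)$, we denote the resulting map by $\Pi_Q$. Divide $Q$ into $20^4$ equal children. If $\|\Lambda_Q-I\|\le\frac12$, the lemma applies to each child $Q'$ with $\Pi'=\Pi_Q$, because $C_1\delta r\le\theta_1r/20$. Comparing the two affine maps gives

$$
\|\Lambda_{Q'}-\Lambda_Q\|\le C\delta .
$$

Start from a cube $Q_0$ of side $\beta/20$, centred at a point of $\overline{\mathcal B}_{1-\beta}$. For small $\theta_0$ the lemma applies with $\Pi'=\mathrm{id}$. The resulting map $\Pi_0$ satisfies $\|\Lambda_0-I\|\le C\theta\le\frac14$.

Put $\lambda=\sqrt{12C_1\delta}$. The *stopping cubes* of a cube $Q$ are its maximal descendants $Q'$ with $\|\Lambda_{Q'}-\Lambda_Q\|>\lambda$. They satisfy $\|\Lambda_{Q'}-\Lambda_Q\|\le\lambda+C\delta\le2\lambda$. On each of them,

$$
\lambda^2\le4\Phi(\|F-\Lambda_Q\|)+4\Phi(\|F-\Lambda_{Q'}\|).
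$$

Integrating and summing, we find $(\lambda^2-4C_1\delta)\sum|Q'|\le4C_1\delta|Q|$. Thus the stopping cubes fill at most half of $Q$.

A point of $Q$ outside the stopping cubes lies in arbitrarily small descendants $Q'$ with $\|\Lambda_{Q'}-\Lambda_Q\|\le\lambda$. Differentiability of $y$ and the first estimate of Lemma 2 then give $\|F-\Lambda_Q\|\le\lambda+C\delta\le2\lambda$ at that point.

Starting from $Q_0$, repeat the construction inside each stopping cube, for $N=\lfloor1/(8\lambda)\rfloor$ generations. All matrices that occur stay within $\frac14+2N\lambda\le\frac12$ of $I$, so the construction is legitimate. The union $E_n$ of the stopping cubes of generation $n$ satisfies

$$
|E_n|\le2^{-n}|Q_0|,\qquad \|F-\Lambda_0\|\le2n\lambda\ \text{ on }Q_0\setminus E_n .
$$

Let $E=E_N$. On each cube of $E$, Lemma 2 bounds the mean of $\|F\|$ by a constant, since $t\le1+\Phi(t)$. Consequently $\|F-\Lambda_0\|\le\frac14$ on $Q_0\setminus E$, and

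$$
\int_{Q_0\setminus E}\|F-\Lambda_0\|^4\le C\lambda^4\sum_{n\ge1}n^42^{-n}\le C\delta^2,\qquad
\int_E(1+\|F\|)\le C\,2^{-N}\le C\delta^2 . \tag{A5}
$$

### 4. Improvement by Korn's inequality

Set $\xi=\Pi_0^{-1}y-x$, so that $\xi=O(\delta)$ on $Q_0$. Equation (5) becomes

$$
(I+D\xi)^T(\eta+\Lambda_0^Tk\Lambda_0)(I+D\xi)=\eta+h .
$$

Where $\|D\xi\|\le1$, we expand this identity. Where $\|D\xi\|>1$, we bound $h$, $k$ and $\mathcal L_\xi\eta$ separately. In both cases

$$
\big\|h-\Lambda_0^Tk\Lambda_0-\mathcal L_\xi\eta\big\|\le C\big[\delta^2+\Phi(\|D\xi\|)\big]. \tag{A6}
$$

Let $\zeta$ be $\xi$ times a cutoff that is supported in $Q_0$ and equals $1$ on the concentric half cube $\frac12Q_0$. Split $e=\mathcal L_\zeta\eta$ into its restrictions $e_1$ to $Q_0\setminus E$ and $e_2$ to $E$. By (A5) and (A6),

$$
\|e_1\|_{L^2}=O(\delta),\qquad\|e_2\|_{L^1}=O(\delta^2).
$$

The identity

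$$
\sum_\gamma\partial_\gamma^2\zeta_\alpha=\sum_\gamma\big(\partial_\gamma e_{\gamma\alpha}-\tfrac12\partial_\alpha e_{\gamma\gamma}\big)
$$

shows that $D\zeta=\mathcal Te$, where $\mathcal T$ is a combination of second-order Riesz transforms. Such an operator is bounded on $L^2$, and it obeys the weak estimate $|\{\|\mathcal Te_2\|>t\}|\le C\|e_2\|_{L^1}/t$ [18]. Since $\|D\xi\|\le1$ outside $E$,

$$
\int_{\frac12Q_0\setminus E}\|D\xi\|^2\le2\int\|\mathcal Te_1\|^2+2\int\min(1,\|\mathcal Te_2\|)^2
\le C\|e_1\|_{L^2}^2+C\|e_2\|_{L^1}\le C\delta^2 .
$$

Together with the second bound in (A5), this gives

$$
\int_{\frac12Q_0}\Phi(\|F-\Lambda_0\|)\le C\delta^2 . \tag{A7}
$$

Finally, cover $\overline{\mathcal B}_{1-\beta}$ by finitely many such half cubes. The Poincaré maps of overlapping cubes differ by $O(\delta)$, because both approximate $y$ on a common ball. By connectedness, all of them differ by $O(\delta)$ from a single map $\Pi$. Estimate (A7) remains true when $\Lambda_0$ is changed by $O(\delta)$. Integrating (A6), with $\Pi$ in place of $\Pi_0$, proves (6). ∎

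## Appendix B: Adapted charts

**Lemma 3.** *Let $L=1$ and $\beta\in(0,1)$. Suppose that the Rosen perturbation satisfies $\|h\|\le\delta$ on the slab $|u|\le3$. Let $\varphi$ be an adapted chart with $\|\varphi^*g-\eta\|\le\delta$, and let $\delta$ be small in terms of $\beta$. After composing $\varphi$ with a constant matrix $\mathrm{diag}(\pm1,\Omega)$, $\Omega\in O(3)$, its expression $\psi$ in Rosen coordinates is defined on $\mathcal B_{1-\beta}$ and satisfies $|\psi(x)-x|\le C_\beta\delta$ there.*

Such a composition preserves adaptedness and the value of $\sup\|\varphi^*g-\eta\|$.

*Proof.* Call $x$ and $x'$ *linked* if $x'-x$ is steep and $\mathcal B_1$ contains the closed diamond with these tips formed with the wide cone $|\vec X|\le2|X^0|$. This is an open condition.

*Step 1: intervals.* Suppose that $x$ and $x'$ are linked and that their images lie in the slab. A slightly larger open diamond is globally hyperbolic for $\varphi^*g$. In a globally hyperbolic spacetime, timelike related points are joined by a geodesic of maximal length [19]. Comparison with $q_\pm$ shows that this length $\ell$ satisfies $q_-(\Delta x)\le\ell^2\le q_+(\Delta x)$.

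The image under $\varphi$ is a timelike geodesic of $\mathcal M$. Along it $u$ is affine and not constant, so it stays in the slab. The momenta $\gamma_{ij}\,dx^j/ds$ are conserved, and integration gives the known formula [8]

$$
\ell^2=\Delta u\,\Delta v-\Delta\psi_\perp^T\,\langle\gamma^{-1}\rangle^{-1}\Delta\psi_\perp ,
$$

where $\langle\cdot\rangle$ is the mean over the $u$-interval. Hence

$$
q(\Delta\psi)=q(\Delta x)+O(\delta)\,(1+|\Delta\psi|^2). \tag{B1}
$$

*Step 2: a neighbourhood of the origin.* Rosen time is proper time on the observer's world line. After reversing time if necessary, we therefore have $\psi(t,\vec0)=(t+O(\delta),\vec0)$.

Every point of $\mathcal B_{1/5}$ is joined to $(\pm\frac12,\vec0)$ by steep segments. Their images are timelike, so $u$ is monotone along them and they stay in the slab. Thus $\psi(\mathcal B_{1/5})$ lies in the $q_+$-diamond with tips $\psi(\pm\frac12,\vec0)$, and $|\psi|\le1$ on $\mathcal B_{1/5}$.

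Apply (B1) and Lemma 1, with the configuration of that lemma scaled by $1/100$. We obtain $\psi=\Pi+O(\delta)$ on $\mathcal B_{1/50}$. On the time axis this gives $\Pi(0)=O(\delta)$ and $\Lambda e_0=e_0+O(\delta)$. Hence $\Lambda$ is within $O(\delta)$ of a spatial orthogonal matrix. Composing $\varphi$ with the inverse of that matrix, we get $\psi=x+O(\delta)$ on $\mathcal B_{1/50}$.

*Step 3: propagation.* Call a point *good* if $|\psi-\mathrm{id}|\le C\delta$ on a neighbourhood of it for all small $\delta$, with the neighbourhood and the constants independent of the chart and of the wave. We claim that if $x$ is good and linked to $x'$, then $x'$ is good.

Choose $x_1\ne x$ on the segment $[x,x']$, inside the good neighbourhood of $x$. Every point of $[x_1,x']$ is linked to $x$. Hence there are five affinely independent points $p_n$ near $x$, and a connected neighbourhood $W$ of $[x_1,x']$, such that every point of $W$ is linked to every $p_n$.

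Let $W'$ be the set of $p\in W$ at which $\psi$ is defined and $|\psi(p)|\le2$. For such $p$ the image lies in the slab, and (B1) gives

$$
q(\psi(p)-p_n)=q(p-p_n)+O(\delta),\qquad n=0,\dots,4 .
$$

Subtracting the equation with $n=0$ from the others yields $\eta(\psi(p)-p,\,p_n-p_0)=O(\delta)$. Therefore $\psi(p)=p+O(\delta)$, and in particular $|\psi(p)|<2$. So $W'$ is open. It is also closed in $W$, because the closed Rosen ball of radius $2$ is compact. Since it contains $x_1$, it equals $W$, and the claim follows.

Two sufficiently close points of $\mathcal B_1$ are linked to a common later point. As $\mathcal B_1$ is connected, all its points are good. Compactness of $\overline{\mathcal B}_{1-\beta}$ completes the proof. ∎
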